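\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}

\title{The optimal confinement condition for Choquard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Choquard equation
\[
-\Delta u+Vu=\bigl(I_\alpha*|u|^p\bigr)|u|^{p-2}u\qquad\text{in }\R^N,
\]
where $I_\alpha$ is the Riesz potential, $p>1$, $\frac1p>\frac{N-2}{N+\alpha}$, and $V\ge0$ is locally integrable. We determine all the potentials $V$ such that a groundstate exists for $V$ and for every larger potential. They are exactly those for which the Palais--Smale condition holds. For $p<\frac{N+\alpha}{N}$ they are characterized by
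\[
\lim_{R\to\infty}\ \sup_{a\in\R^N,\ r>0}\ r^{-\frac{N-\alpha}{2-p}}\int_{B(a,r)\setminus B(0,R)}w^{\frac{p}{2-p}}=0,
\]
where $w$ is the torsion function of $-\Delta+V$. This replaces the pointwise growth assumption of Van Schaftingen and Xia. The condition also yields infinitely many solutions. It holds for $V(x)=x_1^2x_2^2$ in the plane, and we find the exact range of $p$ in which it holds for $V(x)=\sum_i|x_i|^{\beta_i}$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the Choquard equation
\begin{equation}\tag{$\mathcal C_V$}\label{C}
-\Delta u+Vu=\bigl(I_\alpha*|u|^p\bigr)|u|^{p-2}u\qquad\text{in }\R^N,
\end{equation}
where $N\ge1$, $\alpha\in(0,N)$, and
\[
I_\alpha(x)=\frac{A_\alpha}{|x|^{N-\alpha}},\qquad A_\alpha=\frac{\Gamma(\frac{N-\alpha}2)}{2^\alpha\pi^{N/2}\Gamma(\frac\alpha2)},
\]
is the Riesz potential. Throughout the paper we assume that
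\begin{equation}\label{sub}
p>1\qquad\text{and}\qquad\frac1p>\frac{N-2}{N+\alpha}.
\end{equation}
By a \emph{potential} we mean a nonnegative function $V\in L^1_{\mathrm{loc}}(\R^N)$ that is not zero almost everywhere.

For $N=3$ and $\alpha=p=2$, the equation comes from Pekar's polaron model, from Hartree theory and from the Schr\"odinger--Newton system; see the survey \cite{MVSguide}. For a positive constant potential, groundstates exist when, in addition to \eqref{sub}, $p>\frac{N+\alpha}N$ \cite{Lieb,Lions,MVS13}. This restriction says that the number
\[
\gamma:=\frac{N+\alpha}{p}-N
\]
is negative. (The second inequality in \eqref{sub} says that $\gamma>-2$.) The case $\gamma=0$ with bounded nonconstant potentials is treated in \cite{MVS15,CVZ}.

Van Schaftingen and Xia \cite{VX} discovered that confinement gives access to the range $\gamma>0$. Using the Stein--Weiss inequality \cite{SW}, they obtained a groundstate and infinitely many solutions for continuous potentials such that
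\begin{equation}\label{VXcond}
\lim_{|x|\to\infty}\frac{V(x)}{1+|x|^\gamma}=+\infty.
\end{equation}
A fractional counterpart is given in \cite{MP}. A Poho\v zaev identity shows that \eqref{VXcond} is sharp among the potentials $|x|^\beta$ \cite{VX}. However, it asks for the full growth rate in every direction.

Our aim is to find the weakest lower bound on $V$ that forces a groundstate to exist. It is expressed through the \emph{torsion function}
\[
w_V:=\lim_{n\to\infty}w_n,\qquad\text{where}\quad-\Delta w_n+Vw_n=1\ \text{ in }B_n,\qquad w_n=0\ \text{ outside }B_n.
\]
Here $B_R=B(0,R)$ and $B_0=\emptyset$; the limit is monotone and may be infinite. When $\gamma>0$ we have $p<2$, and we set
\[
s:=\frac p{2-p}>1,\qquad d:=\frac{N-\alpha}{2-p}=N-\gamma s\in(0,N).
\]
For a measurable function $h:\R^N\to[0,+\infty]$ and $R\ge0$, let
\[
[h]_R:=\begin{cases}
\displaystyle\sup_{a\in\R^N,\ r>0}\Bigl(\frac1{r^d}\int_{B(a,r)\setminus B_R}h^s\Bigr)^{1/s}&\text{if }\gamma>0,\\[3ex]
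\|h\|_{L^\infty(\R^N\setminus B_R)}^{1+\gamma/2}&\text{if }\gamma\le0,
\end{cases}
\qquad\qquad[h]_\infty:=\lim_{R\to\infty}[h]_R.
\]

\begin{theorem}\label{thmExist}
Let $N\ge1$, $\alpha\in(0,N)$, let $p$ satisfy \eqref{sub} and let $V$ be a potential. If
\begin{equation}\tag{$\mathcal T$}\label{T}
[w_V]_\infty=0,
\end{equation}
then \eqref{C} has a nonnegative groundstate and a sequence of solutions whose energies tend to $+\infty$. Condition \eqref{T} holds in particular when $[1/V]_\infty=0$.
\end{theorem}

The energy is the functional $J_V(u)=\frac12\|u\|_V^2-\frac1{2p}\G(u)$, where
\[
\|u\|_V^2=\int_{\R^N}|\nabla u|^2+Vu^2,\qquad\G(u)=\int_{\R^N}\bigl(I_\alpha*|u|^p\bigr)|u|^p,
\]
and $H^1_V$ denotes the completion of $C_c^\infty(\R^N)$ for $\|\cdot\|_V$. A \emph{solution} is a distributional solution $u\in H^1_V$ with $\G(u)<\infty$. A \emph{groundstate} is a nonzero solution that has the least energy among nonzero solutions.

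Theorem~\ref{thmExist} contains the two results of \cite{VX} quoted above. Indeed, \eqref{VXcond} implies $[1/V]_\infty=0$: this is clear if $\gamma\le0$, and if $\gamma>0$ it follows from $\int_{B(a,r)}|x|^{-\gamma s}\dif x\le Cr^d$. The new condition allows potentials that vanish on unbounded sets. For example, it holds for $V(x)=x_1^2x_2^2$ in $\R^2$, for all $\alpha\in(0,2)$ and all $p>1$ (Proposition~\ref{propSimon}).

The use of the torsion function to detect compactness is due to Bucur and Buttazzo \cite{BB}, who characterized the compact embeddings of $H^1_{1+V}$ into $L^2$ and into $L^1$. Brasco and Ruffini \cite{BR} treated, for Dirichlet spaces on open sets, the embeddings into $L^q$ with $1\le q\le2$ by means of a torsional Hardy inequality. We use ideas from both papers. For $\gamma\le0$, condition \eqref{T} is a form of the criterion in \cite{BB} for discreteness of the spectrum (see \cite{MS} for capacitary criteria), and Theorem~\ref{thmExist} is then a routine consequence of known results. Its substance lies in the range $\gamma>0$. There, passing through a Lebesgue space and the Hardy--Littlewood--Sobolev inequality leads to the integrability of $w_V^{N/\gamma}$ or $V^{-N/\gamma}$ at infinity. By H\"older's inequality this implies \eqref{T}, but it does not even cover \eqref{VXcond}. We estimate the nonlocal term directly, by the trace inequality of Adams \cite{Adams}.

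\medskip

Our second result shows that Theorem~\ref{thmExist} cannot be improved by any other lower bound on the potential.

\begin{theorem}\label{thmEquiv}
Let $N\ge1$, $\alpha\in(0,N)$, let $p$ satisfy \eqref{sub} and let $V$ be a potential. The following are equivalent:
\begin{enumerate}
\item[(i)] $V$ satisfies \eqref{T};
\item[(ii)] $\G$ is finite and weakly sequentially continuous on $H^1_V$;
\item[(iii)] $J_V\in C^1(H^1_V;\R)$ and $J_V$ satisfies the Palais--Smale condition;
\item[(iv)] the equation $(\mathcal C_W)$ has a groundstate for every potential $W\ge V$.
\end{enumerate}
If \eqref{T} fails, then there is a nonnegative $b\in C^\infty(\R^N)$ such that $(\mathcal C_{V+b})$ has no groundstate.
\end{theorem}

Thus any hypothesis that guarantees a groundstate and is preserved when the potential increases, as \eqref{VXcond} is, implies \eqref{T}. This remains true within the class of continuous or of smooth potentials. To our knowledge, the implication from (iv) to (i) is new for every $p$. We prove it by separating distant annuli with high barriers, and by tuning the potential on each of them so that the corresponding solutions have energies approaching an infimum that is not attained.

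\medskip

An individual potential may have a groundstate without satisfying \eqref{T}, as constant potentials do when $\gamma<0$. Our estimates are quantitative. They give existence in noncompact situations as well, and they determine the least energy up to constants independent of $V$.

\begin{theorem}\label{thmQuant}
Let $N\ge1$, $\alpha\in(0,N)$ and let $p$ satisfy \eqref{sub}. There is $K=K(N,\alpha,p)>1$ such that, for every potential $V$ with $K[w_V]_\infty<[w_V]_0$, the equation \eqref{C} has a nonnegative groundstate $u$, and
\[
K^{-1}\le J_V(u)\,[w_V]_0^{\frac p{p-1}}\le K.
\]
\end{theorem}

For $\gamma>0$, this allows the infinite limit in \eqref{VXcond} to be replaced by a finite lower bound (Remark~\ref{remCritical}).

\medskip

Finally, for potentials that do not oscillate too much, the optimal condition can be read off from $V$ itself.

\begin{theorem}\label{thmExplicit}
Let $N\ge1$, $\alpha\in(0,N)$ and let $p$ satisfy \eqref{sub}.
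\begin{enumerate}
\item[(a)] Let $V$ be a potential such that, for some $M>0$, $\int_{B(x,1)}(1+V)\le MV(x)$ for almost every $x$ outside a ball. Then \eqref{T} holds if and only if $[1/V]_\infty=0$.
\item[(b)] Let $V(x)=\sum_{i=1}^N|x_i|^{\beta_i}$ with $\beta_1,\dots,\beta_N>0$. Then \eqref{T} holds if and only if
\begin{equation}\label{aniso}
p>\max_{1\le j\le N}\frac{N+\alpha-2m_j}{N+\beta_j-m_j},\qquad\text{where }m_j:=\sum_{i=1}^N\Bigl(1-\frac{\beta_j}{\beta_i}\Bigr)_+.
\end{equation}
\end{enumerate}
\end{theorem}

When all the $\beta_i$ equal $\beta$, we recover the threshold $\frac{N+\alpha}{N+\beta}$ of \cite{VX}. Consider instead $N=3$, $\alpha=2$ and $V(x)=|x_1|^\beta+x_2^2+x_3^2$ with $0<\beta<2$. Then \eqref{VXcond} requires $p>\frac5{3+\beta}$, and the integrability of $V^{-N/\gamma}$ at infinity requires $\gamma<\frac{3\beta}{1+\beta}$. Both thresholds for $p$ tend to $\frac53$ as $\beta\to0$. In contrast, the right-hand side of \eqref{aniso} equals $1$, so groundstates exist for all $p\in(1,5)$ and all such $\beta$.

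\medskip

In Section~\ref{secSpaces} we compare the best constants for $\G$ on $H^1_V$ with $[w_V]_0$ and $[w_V]_\infty$. Section~\ref{secExist} contains the existence results and the analysis of Palais--Smale sequences. In Section~\ref{secNon} we construct potentials without groundstates and complete the proof of Theorem~\ref{thmEquiv}. Section~\ref{secExplicit} deals with Theorem~\ref{thmExplicit} and the examples.

\section{Function spaces and torsion estimates}\label{secSpaces}

Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $N$, $\alpha$ and $p$.

Since $V$ is positive on a set of positive measure, the Poincar\'e inequality shows that $\|\cdot\|_V$ controls the $H^1$ norm on every ball. We therefore regard $H^1_V$ as a Hilbert space continuously embedded in $H^1_{\mathrm{loc}}(\R^N)$, with scalar product $(\cdot,\cdot)_V$. By truncation and mollification, it contains every compactly supported $u\in H^1(\R^N)$ with $\int Vu^2<\infty$. It is stable under the norm-preserving map $u\mapsto|u|$.

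For measurable functions $f$ and $g$ we write
\[
\B(f,g):=\int_{\R^N}\bigl(I_\alpha*|f|^p\bigr)|g|^p,\qquad\|f\|_Q:=\G(f)^{\frac1{2p}}.
\]
The identity $I_\alpha=I_{\alpha/2}*I_{\alpha/2}$ \cite{LL} gives $\B(f,g)\le\G(f)^{1/2}\G(g)^{1/2}$ and $\|f\|_Q=\|(I_{\alpha/2}*|f|^p)^{1/p}\|_{L^{2p}}$. By two applications of Minkowski's inequality, $\|\cdot\|_Q$ is a norm; it is the Coulomb norm studied in \cite{MMV}. In particular $\G$ is convex. The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} reads
\begin{equation}\label{HLS}
\|f\|_Q\le C\|f\|_{L^q},\qquad q:=\frac{2Np}{N+\alpha}.
\end{equation}
Since $\frac1q=\frac12+\frac\gamma{2N}>\frac12-\frac1N$, weakly convergent sequences in $H^1_V$ converge strongly in $L^2_{\mathrm{loc}}$ and in $L^q_{\mathrm{loc}}$. Bounding the kernel from below on a ball, we also have
\begin{equation}\label{ball}
\G(f)\ge A_\alpha(2r)^{\alpha-N}\Bigl(\int_{B(a,r)}|f|^p\Bigr)^2.
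\end{equation}

We shall study the quantities
\[
S_R:=\sup\bigl\{\G(u):u\in H^1_V,\ \|u\|_V\le1,\ u=0\text{ in }B_R\bigr\}\in(0,+\infty],\qquad S_\infty:=\lim_{R\to\infty}S_R.
\]
We start with the interaction between distant regions.

\begin{lemma}\label{lemFar}
Let $0<R\le\rho$. If $f=0$ outside $B_R$ and $g=0$ in $B_{2\rho}$, then
\[
\B(f,g)\le C(R/\rho)^{\frac{N-\alpha}2}\G(f)^{\frac12}\G(g)^{\frac12}.
\]
\end{lemma}

\begin{proof}
If $x,z\in B_\rho$ and $|y|\ge2\rho$, then $|z-y|\le3|x-y|$, so $I_\alpha(x-y)\le3^{N-\alpha}I_\alpha(z-y)$. Averaging over $z$ and using $\G(\one_{B_\rho})=C\rho^{N+\alpha}$, we get
\[
\B(f,g)\le C\rho^{-N}\B(\one_{B_\rho},g)\int_{B_R}|f|^p\le C\rho^{\frac{\alpha-N}2}\G(g)^{\frac12}\int_{B_R}|f|^p.
\]
We conclude by \eqref{ball}.
\end{proof}

The next lemma includes a one-sided form of the nonlocal Brezis--Lieb lemma (compare \cite{MVS13,MMV}).

\begin{lemma}\label{lemBL}
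Assume that $S_\infty<\infty$. Then $S_0<\infty$ and $\G\in C^1(H^1_V;\R)$, with
\begin{equation}\label{deriv}
\langle\G'(u),v\rangle=2p\int_{\R^N}\bigl(I_\alpha*|u|^p\bigr)|u|^{p-2}uv,\qquad|\langle\G'(u),v\rangle|\le2p\|u\|_Q^{2p-1}\|v\|_Q.
\end{equation}
Moreover, if $u_n\rightharpoonup u$ in $H^1_V$, then
\begin{equation}\label{BL}
\limsup_{n\to\infty}\G(u_n)\le\G(u)+S_\infty\limsup_{n\to\infty}\|u_n-u\|_V^{2p}.
\end{equation}
\end{lemma}

\begin{proof}
Take $R>0$ with $S_R<\infty$. Let $\zeta$ be smooth, with $0\le\zeta\le1$, $|\nabla\zeta|\le2$, $\zeta=0$ in $B_R$ and $\zeta=1$ outside $B_{R+1}$. Writing $v=\zeta v+(1-\zeta)v$ and using \eqref{HLS}, we find for $v\in H^1_V$ that
\begin{equation}\label{cut}
\|v\|_Q\le S_R^{\frac1{2p}}\bigl(\|v\|_V+2\|v\|_{L^2(B_{R+1})}\bigr)+C\|v\|_{L^q(B_{R+1})}.
\end{equation}
Hence $S_0<\infty$.

If $a_1,a_2,a_3\ge0$ have sum $p$, two applications of H\"older's inequality give
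\[
\bigl\|I_{\alpha/2}*(|f_1|^{a_1}|f_2|^{a_2}|f_3|^{a_3})\bigr\|_{L^2}\le\|f_1\|_Q^{a_1}\|f_2\|_Q^{a_2}\|f_3\|_Q^{a_3}.
\]
With $\kappa=\min\{1,p-1\}$, we have for real $y,z$
\begin{align*}
\bigl||y+z|^p-|y|^p-p|y|^{p-2}yz\bigr|&\le C(|y|+|z|)^{p-1-\kappa}|z|^{1+\kappa},\\
\bigl||y|^{p-2}y-|z|^{p-2}z\bigr|&\le C(|y|+|z|)^{p-1-\kappa}|y-z|^\kappa.
\end{align*}
Together these show that $u\mapsto I_{\alpha/2}*|u|^p$ is a $C^1$ map from $H^1_V$ to $L^2(\R^N)$, with derivative $v\mapsto pI_{\alpha/2}*(|u|^{p-2}uv)$. Since $\G$ is the square of the norm of this map, $\G$ is $C^1$ and \eqref{deriv} holds.

Now let $v_n=u_n-u\rightharpoonup0$. Applying \eqref{cut} to $v_n$, and letting $n\to\infty$ and then $R\to\infty$, we obtain
\[
\limsup_{n\to\infty}\G(v_n)\le S_\infty\limsup_{n\to\infty}\|v_n\|_V^{2p}.
\]
For $R>1$, put $z_n=u\one_{B_R}+v_n\one_{\R^N\setminus B_{2R^2}}$. By \eqref{HLS} and Lemma~\ref{lemFar},
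\begin{align*}
\|u_n-z_n\|_Q&\le\|u\one_{\R^N\setminus B_R}\|_Q+C\|v_n\|_{L^q(B_{2R^2})},\\
\G(z_n)&\le\G(u)+\G(v_n)+CR^{-\frac{N-\alpha}2}\G(u)^{\frac12}\G(v_n)^{\frac12}.
\end{align*}
By dominated convergence, $\|u\one_{\R^N\setminus B_R}\|_Q\to0$ as $R\to\infty$. Letting again $n\to\infty$ and then $R\to\infty$ gives \eqref{BL}.
\end{proof}

We turn to the torsion function. Let $X_n\subset H^1_V$ be the space of functions $u\in H^1_0(B_n)$ with $\int Vu^2<\infty$, extended by zero. The function $w_n\in X_n$ is defined by
\begin{equation}\label{torsion}
(w_n,\varphi)_V=\int_{\R^N}\varphi\qquad\text{for all }\varphi\in X_n.
\end{equation}
The weak maximum principle gives $0\le w_n\le w_{n+1}$ and $w_n(x)\le(n^2-|x|^2)_+/(2N)$.

We call a measurable, almost everywhere positive function $h:\R^N\to[0,+\infty]$ a \emph{Hardy weight} if
\begin{equation}\label{hardy}
\int_{\R^N}\frac{u^2}h\le\|u\|_V^2
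\end{equation}
for all $u\in C_c^\infty(\R^N)$. By Fatou's lemma, \eqref{hardy} then holds on $H^1_V$. Clearly $1/V$ is a Hardy weight. Part (a) of the next lemma is the torsional Hardy inequality of \cite{BR} in the presence of a potential, and the other two parts are standard.

\begin{lemma}\label{lemTorsion}
\begin{enumerate}
\item[(a)] The function $w_V$ is a Hardy weight.
\item[(b)] We have $-\Delta w_n\le1$ in $\R^N$ in the sense of distributions.
\item[(c)] If $\theta\ge1$ and $\eta$ is Lipschitz with compact support, then $\eta w_n^\theta\in H^1_V$ and
\[
\|\eta w_n^\theta\|_V^2\le C_\theta\int_{\R^N}\eta^2w_n^{2\theta-1}+|\nabla\eta|^2w_n^{2\theta},
\]
where $C_\theta$ depends only on $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u\in C_c^\infty(B_n)$ and $\varepsilon>0$, and take $\varphi=u^2/(w_n+\varepsilon)$ in \eqref{torsion}. We have $\nabla w_n\cdot\nabla\varphi\le|\nabla u|^2$ and $Vw_n\varphi\le Vu^2$. Since $w_n\le w_V$, it follows that $\int u^2/(w_V+\varepsilon)\le\|u\|_V^2$. Letting $\varepsilon\to0$ proves both the positivity of $w_V$ and \eqref{hardy}.

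(b) For $0\le\psi\in C_c^\infty(\R^N)$, take $\varphi=\psi\min\{w_n/\varepsilon,1\}$. Dropping two nonnegative terms, we get $\int\min\{w_n/\varepsilon,1\}\nabla w_n\cdot\nabla\psi\le\int\psi$. We let $\varepsilon\to0$ and recall that $\nabla w_n=0$ almost everywhere on $\{w_n=0\}$.

(c) As $w_n$ is bounded, both $\eta w_n^\theta$ and $\varphi=\eta^2w_n^{2\theta-1}$ belong to $X_n$. By \eqref{torsion} and Young's inequality,
\[
\bigl(2\theta-\tfrac32\bigr)\int_{\R^N}\eta^2w_n^{2\theta-2}|\nabla w_n|^2+\int_{\R^N}V\eta^2w_n^{2\theta}\le\int_{\R^N}\eta^2w_n^{2\theta-1}+2|\nabla\eta|^2w_n^{2\theta}.
\]
The claim follows by expanding $\nabla(\eta w_n^\theta)$.
\end{proof}

For the upper bound on $S_R$ we use the following case of the trace theorem of Adams \cite{Adams}; see also \cite[Theorem 7.2.2]{AH}. \emph{Let $2<\nu<\infty$, and let $\mu$ be a nonnegative Borel measure such that $\mu(B(a,r))\le Mr^{(N-\alpha)\nu/2}$ for all $a\in\R^N$ and $r>0$. Then}
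\begin{equation}\label{adams}
\|I_{\alpha/2}*g\|_{L^\nu(\mu)}\le C(N,\alpha,\nu)\,M^{1/\nu}\|g\|_{L^2}\qquad\text{\emph{for all} }g\in L^2(\R^N).
\end{equation}

\begin{proposition}\label{propUpper}
For every Hardy weight $h$ and every $R\in[0,\infty]$, we have $S_R\le C[h]_R^p$.
\end{proposition}

\begin{proof}
We may assume that $R$ and $[h]_R$ are finite, so that $h<\infty$ almost everywhere outside $B_R$. Let $u\in H^1_V$ vanish in $B_R$, with $\|u\|_V\le1$.

If $\gamma\le0$, then \eqref{hardy} gives $\|u\|_{L^2}^2\le\|h\|_{L^\infty(\R^N\setminus B_R)}$. By \eqref{HLS} and the Gagliardo--Nirenberg inequality,
\[
\|u\|_Q^2\le C\|u\|_{L^2}^{2+\gamma}\|\nabla u\|_{L^2}^{-\gamma}\le C[h]_R.
\]

If $\gamma>0$, take $\nu=\frac2{2-p}>2$ and $\dif\mu=h^s\one_{\R^N\setminus B_R}\dif x$. Since $(N-\alpha)\nu/2=d$, inequality \eqref{adams} applies with $M=[h]_R^s$. Note that $s=p\nu/2$. For $0\le g\in L^2(\R^N)$, H\"older's inequality gives
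\[
\int_{\R^N}\bigl(I_{\alpha/2}*|u|^p\bigr)g=\int_{\R^N\setminus B_R}|u|^p\,(I_{\alpha/2}*g)\le\Bigl(\int_{\R^N}\frac{u^2}h\Bigr)^{\frac p2}\|I_{\alpha/2}*g\|_{L^\nu(\mu)}\le C[h]_R^{\frac p2}\|g\|_{L^2}.
\]
By duality, $\G(u)=\|I_{\alpha/2}*|u|^p\|_{L^2}^2\le C[h]_R^p$.
\end{proof}

For the torsion function, this estimate can be reversed, both globally and at infinity. The first step of the proof is a scale-invariant version of an argument in \cite{BB}.

\begin{proposition}\label{propTwo}
For every potential $V$,
\[
c[w_V]_0^p\le S_0\le C[w_V]_0^p\qquad\text{and}\qquad c[w_V]_\infty^p\le S_\infty\le C[w_V]_\infty^p.
\]
In particular, \eqref{T} holds if and only if $S_\infty=0$, and $[w_V]_\infty\le C[h]_\infty$ for every Hardy weight $h$.
\end{proposition}

\begin{proof}
In view of Lemma~\ref{lemTorsion}(a) and Proposition~\ref{propUpper}, only the two lower bounds need a proof. By Lemma~\ref{lemBL}, we may assume that $S_0<\infty$. Set $L_R=\|w_V\|_{L^\infty(\R^N\setminus B_R)}$ and $L_\infty=\lim_{R\to\infty}L_R$.

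\medbreak
\noindent\textbf{Step 1.} \emph{We have $L_R^{p(1+\gamma/2)}\le CS_R$ for $R=0$ and for $R=\infty$.}
\medbreak

Let $a$ be a Lebesgue point of $w_n$ with $\ell:=w_n(a)>0$. Put $r=\sqrt\ell$ and $\Lambda=\|w_n\|_{L^\infty(B(a,2r))}\ge\ell$. By Lemma~\ref{lemTorsion}(b), the function $w_n(x)+|x-a|^2/(2N)$ is subharmonic. The mean of $w_n$ over $B(a,r)$ is therefore at least $\ell-r^2/(2N)\ge\ell/2$. Let
\[
\eta_{a,r}(x)=\min\bigl\{1,(2-|x-a|/r)_+\bigr\}.
\]
By \eqref{ball} and Jensen's inequality, and by Lemma~\ref{lemTorsion}(c) with $\theta=1$,
\[
\G(\eta_{a,r}w_n)\ge c\,r^{N+\alpha}\ell^{2p},\qquad\|\eta_{a,r}w_n\|_V^2\le Cr^N\Bigl(\Lambda+\frac{\Lambda^2}{\ell}\Bigr)\le2Cr^N\frac{\Lambda^2}\ell.
\]
Since $N+\alpha-Np=p\gamma$, it follows that
\begin{equation}\label{point}
\ell^{p(3+\gamma/2)}\le CS_R\Lambda^{2p}\qquad\text{whenever }B(a,2r)\cap B_R=\emptyset.
\end{equation}
Take $R=0$, bound $\Lambda$ by $\|w_n\|_{L^\infty}<\infty$, and take the supremum over $a$. This gives $\|w_n\|_{L^\infty}^{p(1+\gamma/2)}\le CS_0$, and hence the claim for $R=0$. In particular $L_0<\infty$, because $\gamma>-2$.

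For $R>0$, put $R'=R+2\sqrt{L_0}$. If $|a|\ge R'$, then \eqref{point} applies and $\Lambda\le L_R$. Thus $L_{R'}^{p(3+\gamma/2)}\le CS_RL_R^{2p}$. Letting $R\to\infty$ gives the claim for $R=\infty$.

This proves the proposition when $\gamma\le0$.

\medbreak
\noindent\textbf{Step 2.} \emph{The case $\gamma>0$.}
\medbreak

Let $R\in[0,\infty)$ and $\delta=\sqrt{L_R}\in(0,\infty)$. We keep the notation $R'$ for $R>0$, and set $R'=0$ if $R=0$. For a ball $B(a,r)$, let $E=B(a,r)\setminus B_{R'}$. If $r\le\delta$, then
\[
\Bigl(r^{-d}\int_Ew_n^s\Bigr)^{1/s}\le Cr^\gamma L_R\le CL_R^{1+\gamma/2}.
\]
Suppose that $r>\delta$. Take $\eta=\eta_{a,r}$ if $R=0$, and $\eta(x)=\min\{\eta_{a,r}(x),(|x|-R)_+/\delta\}$ if $R>0$. Then $\eta=1$ on $E$, $\eta=0$ outside $B(a,2r)\setminus B_R$, and $|\nabla\eta|^2w_n\le\delta^{-2}L_R=1$ almost everywhere. We choose $\theta=\frac1{2-p}$, for which
\[
2\theta-1=p\theta=s.
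\]
Then \eqref{ball} and Lemma~\ref{lemTorsion}(c) yield
\[
c\,r^{\alpha-N}\Bigl(\int_Ew_n^s\Bigr)^2\le\G(\eta w_n^\theta)\le CS_R\Bigl(\int_{B(a,2r)\setminus B_R}w_n^s\Bigr)^p\le CS_R\,r^{dp}[w_n]_R^{sp}.
\]
As $N-\alpha+dp=2d$, the two cases together give
\begin{equation}\label{iterate}
[w_n]_{R'}\le C\max\Bigl\{L_R^{1+\gamma/2},\ S_R^{\frac{2-p}{2p}}[w_n]_R^{\frac p2}\Bigr\}.
\end{equation}
Since $w_n$ is bounded with compact support and $0<d<N$, we have $[w_n]_0<\infty$. Because $p<2$, inequality \eqref{iterate} with $R=0$ and Step 1 imply $[w_n]_0^p\le CS_0$. By monotone convergence, $[w_V]_0^p\le CS_0<\infty$, and \eqref{iterate} holds with $w_V$ in place of $w_n$. Letting $R\to\infty$ in that inequality and using Step 1 again, we obtain $[w_V]_\infty^p\le CS_\infty$.
\end{proof}

\section{Groundstates and multiplicity of solutions}\label{secExist}

Suppose that $S_0<\infty$. By Lemma~\ref{lemBL}, the solutions of \eqref{C} are exactly the critical points of $J_V$. A nonzero solution satisfies $\|u\|_V^2=\G(u)$, so its energy is
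\begin{equation}\label{energy}
J_V(u)=\frac{p-1}{2p}\Bigl(\frac{\G(u)}{\|u\|_V^{2p}}\Bigr)^{-\frac1{p-1}}.
\end{equation}
Conversely, if $z$ is a local maximum point of $\G$ on the unit sphere of $H^1_V$, then $\G(z)^{-1/(2p-2)}z$ is a solution, by the Lagrange multiplier rule.

Existence follows from a strict inequality, in the spirit of the concentration-compactness method \cite{LionsCC}.

\begin{proposition}\label{propGround}
If $S_\infty<S_0$, then \eqref{C} has a nonnegative groundstate, whose energy is $\frac{p-1}{2p}S_0^{-1/(p-1)}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemBL}, $S_0<\infty$. Take $u_n$ with $\|u_n\|_V=1$, $\G(u_n)\to S_0$ and $u_n\rightharpoonup u$. Put $t=\|u\|_V^2\in[0,1]$. Then $\|u_n-u\|_V^2\to1-t$, and \eqref{BL} gives
\[
S_0\le\G(u)+S_\infty(1-t)^p\le S_0t+S_\infty(1-t).
\]
Hence $t=1$ and $\G(u)=S_0$. A multiple of $|u|$ is therefore a solution, and it is a groundstate by \eqref{energy}.
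\end{proof}

\begin{proposition}\label{propPS}
Assume that $S_0<\infty$. Then $J_V$ satisfies the Palais--Smale condition if and only if $S_\infty=0$.
\end{proposition}

\begin{proof}
Let $S_\infty=0$, and suppose that $J_V(u_n)$ is bounded and $J_V'(u_n)\to0$. Since $(p-1)\|u_n\|_V^2=2pJ_V(u_n)-\langle J_V'(u_n),u_n\rangle$, the sequence is bounded, and a subsequence converges weakly to some $u$. Applying \eqref{BL} to $u_n-u$, we get $\|u_n-u\|_Q\to0$. By \eqref{deriv},
\[
(u_n,u_n-u)_V=\langle J_V'(u_n),u_n-u\rangle+\tfrac1{2p}\langle\G'(u_n),u_n-u\rangle\to0,
\]
so the convergence is strong.

Now let $S_\infty>0$. Choose $u_n$ vanishing in $B_n$, with $\|u_n\|_V=1$ and $\G(u_n)\to S_\infty$. Let $g_n\in H^1_V$ represent $\G'(u_n)$. The sequences $(u_n)$ and $(g_n)$ are bounded, and they are eventually orthogonal to any given test function. Thus both converge weakly to $0$. Moreover,
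\[
\|g_n\|_V\ge(g_n,u_n)_V=2p\,\G(u_n)\to2pS_\infty>0.
\]
Hence $v_n:=g_n/\|g_n\|_V\rightharpoonup0$, and $\limsup\G(v_n)\le S_\infty$ by \eqref{BL}. The convexity of $\G$ gives
\[
0\le\|g_n\|_V-(g_n,u_n)_V=\langle\G'(u_n),v_n-u_n\rangle\le\G(v_n)-\G(u_n)\le o(1).
\]
Therefore $\|g_n\|_V\to2pS_\infty$, and, expanding the square, $\|g_n-2pS_\infty u_n\|_V\to0$. For $t=S_\infty^{-1/(2p-2)}$, the gradient of $J_V$ at $tu_n$ is $tu_n-\frac{t^{2p-1}}{2p}g_n$, which tends to $0$. So $(tu_n)$ is a Palais--Smale sequence of norm $t$ that converges weakly to $0$. It has no convergent subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmExist}]
By Proposition~\ref{propTwo}, $[1/V]_\infty=0$ implies \eqref{T}, and \eqref{T} implies $S_\infty=0<S_0$. Proposition~\ref{propGround} provides the groundstate.

The functional $J_V$ is even and of class $C^1$ on an infinite-dimensional Hilbert space, it vanishes at $0$, and it satisfies the Palais--Smale condition by Proposition~\ref{propPS}. Since $J_V(u)\ge\frac12\|u\|_V^2-\frac{S_0}{2p}\|u\|_V^{2p}$, it has a positive infimum on a small sphere centered at $0$. On each finite-dimensional subspace the norms $\|\cdot\|_Q$ and $\|\cdot\|_V$ are equivalent, so $J_V\le0$ outside a bounded subset of that subspace. Under these hypotheses, the symmetric mountain pass theorem \cite[Theorem 9.12]{Rab} gives an unbounded sequence of critical values. They are nonnegative by \eqref{energy}.
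\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmQuant}]
By Proposition~\ref{propTwo}, if $K$ is large enough, then $K[w_V]_\infty<[w_V]_0$ implies $S_\infty<S_0$. Proposition~\ref{propGround} gives a nonnegative groundstate of energy $\frac{p-1}{2p}S_0^{-1/(p-1)}$. The energy estimate follows from Proposition~\ref{propTwo}, after enlarging $K$ if necessary.
\end{proof}

\section{Nonexistence of groundstates}\label{secNon}

In this section we show that a potential violating \eqref{T} can be increased so that no groundstate exists. The barriers are supplied by the following lemma.

\begin{lemma}\label{lemBarrier}
Let $A\subset\R^N$ be a bounded open set with smooth boundary, and let $\varepsilon>0$. There is a nonnegative $b\in C_c^\infty(A)$ such that
\[
\|u\one_A\|_Q^2+\|u\|_{L^2(A)}^2\le\varepsilon\int_A|\nabla u|^2+bu^2\qquad\text{for all }u\in H^1(A).
\]
\end{lemma}

\begin{proof}
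Take nonnegative functions $b_n\in C_c^\infty(A)$ that tend to $+\infty$ at every point of $A$. If none of them has the required property, there are $u_n$ for which the left-hand side equals $1$ and $\int_A|\nabla u_n|^2+b_nu_n^2\le1/\varepsilon$. A subsequence converges in $L^2(A)$, in $L^q(A)$ and almost everywhere. Its limit vanishes by Fatou's lemma. In view of \eqref{HLS}, this contradicts the normalization.
\end{proof}

\begin{proposition}\label{propNon}
Let $V$ be a potential and let $0<\lambda<S_\infty\le+\infty$. There is a nonnegative $b\in C^\infty(\R^N)$ such that, for $W=V+b$, the infimum of the energies of nonzero solutions of $(\mathcal C_W)$ equals $\frac{p-1}{2p}\lambda^{-1/(p-1)}$ and is not attained.
\end{proposition}

\begin{proof}
For $k\ge1$, set $\lambda_k=(1-2^{-k})\lambda$, and define $\varepsilon_k>0$ by $\varepsilon_k^{p/2}=\frac12\,4^{-k}\lambda^{1/2}$.

\medbreak
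\noindent\textbf{Step 1.} \emph{Construction of the potential.}
\medbreak

We define radii $R_k\to\infty$ by induction, starting from $R_0=0$. Given $R_{k-1}$, Lemma~\ref{lemFar} provides $\rho_k\ge R_{k-1}+1$ such that
\begin{equation}\label{sep}
\B(f,g)\le\tfrac12\,4^{-k}\G(f)^{\frac12}\G(g)^{\frac12}\qquad\text{if $f=0$ outside $B_{R_{k-1}}$ and $g=0$ in $B_{\rho_k}$.}
\end{equation}
(For $k=1$ there is nothing to require.) There is a test function $\varphi_k$, supported in $\{|x|>\rho_k\}$, with
\begin{equation}\label{phik}
\G(\varphi_k)>\lambda\|\varphi_k\|_V^{2p}.
\end{equation}
Indeed, since $S_{\rho_k+2}>\lambda$, some $u\in H^1_V$ vanishing in $B_{\rho_k+2}$ satisfies this inequality. We approximate $u$ by test functions, multiply them by a fixed cutoff equal to $0$ in $B_{\rho_k+1}$ and to $1$ outside $B_{\rho_k+2}$, and apply Fatou's lemma to $\G$.

Choose $R_k$ so that $\Omega_k:=\{\rho_k<|x|<R_k-1\}$ contains the support of $\varphi_k$. Put
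\[
D_k=B_{R_k}\setminus\overline{B_{R_{k-1}}},\qquad A_k=D_k\setminus\overline{\Omega_k}.
\]
Let $b_k$ be given by Lemma~\ref{lemBarrier} for $A_k$ and $\varepsilon_k$, and let $\tilde b_k$ be given by the same lemma for $D_k$ and $\lambda_k^{1/p}$. Let $Y_k$ be the space of $u\in H^1(D_k)$ with $\int_{D_k}Vu^2<\infty$. For $t\ge0$, define
\[
\mu_k(t)=\inf\Bigl\{\int_{D_k}|\nabla u|^2+(V+b_k+t\tilde b_k)u^2:u\in Y_k,\ \|u\one_{D_k}\|_Q=1\Bigr\}.
\]
As an infimum of nonnegative nondecreasing affine functions, $\mu_k$ is finite, concave, nondecreasing and upper semicontinuous. It is thus continuous on $[0,\infty)$. Since $b_k\varphi_k=0$, inequality \eqref{phik} and the choice of $\tilde b_k$ give
\[
\mu_k(0)<\lambda^{-1/p}<\lambda_k^{-1/p}\le\mu_k(1).
\]
Choose $t_k\in(0,1]$ with $\mu_k(t_k)=\lambda_k^{-1/p}$. We set
\[
b=\sum_{k\ge1}(b_k+t_k\tilde b_k),\qquad W=V+b,\qquad e_k(u)=\int_{D_k}|\nabla u|^2+Wu^2.
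\]
The sum is locally finite, so $b$ is smooth.

We record three properties. First, for $u\in Y_k$,
\begin{equation}\label{P1}
\G(u\one_{D_k})\le\lambda_ke_k(u)^p,
\end{equation}
and the constant $\lambda_k$ is optimal. Second, if $u\in Y_k$ and $f=0$ outside $B_{R_{k-1}}$, then
\begin{equation}\label{P2}
\B(f,u\one_{D_k})\le4^{-k}\lambda^{\frac12}\G(f)^{\frac12}e_k(u)^{\frac p2}.
\end{equation}
To see this, we estimate $\B(f,u\one_{\Omega_k})$ by \eqref{sep} and \eqref{P1}, and we use
\[
\B(f,u\one_{A_k})\le\G(f)^{\frac12}\|u\one_{A_k}\|_Q^p\le\G(f)^{\frac12}\bigl(\varepsilon_ke_k(u)\bigr)^{\frac p2}.
\]
Third, for large $k$ there are $\psi_k\in H^1_W$, supported in $D_k$, such that
\begin{equation}\label{P3}
\|\psi_k\|_W=1\qquad\text{and}\qquad\G(\psi_k)\to\lambda.
\end{equation}
Indeed, by the optimality in \eqref{P1} there are $y_k\in Y_k$ with $e_k(y_k)=1$ and $\G(y_k\one_{D_k})\to\lambda$. Take $\eta_k\in C_c^\infty(D_k)$ with $0\le\eta_k\le1$, $|\nabla\eta_k|\le2$ and $\eta_k=1$ on $\Omega_k$. By the choice of $b_k$,
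\[
\|\eta_ky_k\|_W\le1+2\varepsilon_k^{1/2},\qquad\|\eta_ky_k\|_Q\ge\|y_k\one_{D_k}\|_Q-\varepsilon_k^{1/2}.
\]
Together with \eqref{P1}, this proves \eqref{P3} for $\psi_k=\eta_ky_k/\|\eta_ky_k\|_W$.

\medbreak
\noindent\textbf{Step 2.} \emph{If $u\in H^1_W$ and $\|u\|_W=1$, then $\G(u)<\lambda$ and, for every $k\ge1$,}
\begin{equation}\label{split}
\G(u)\le\G(u\one_{D_k})+\lambda\bigl(1-e_k(u)\bigr)^p+3\cdot4^{-k}\lambda.
\end{equation}

Let $v$ be any function whose restriction to each $D_k$ lies in $Y_k$; jumps between the sets $D_k$ are allowed. Write $e_k=e_k(v)$ and $\sigma_k=e_1+\dots+e_k$. We claim that
\begin{equation}\label{induct}
\G(v\one_{B_{R_k}})\le\lambda_{k+1}\sigma_k^p.
\end{equation}
This is trivial for $k=0$. If it holds for $k-1$, then \eqref{P1} and \eqref{P2} give
\[
\G(v\one_{B_{R_k}})\le\lambda_k(\sigma_{k-1}^p+e_k^p)+2\cdot4^{-k}\lambda\,\sigma_{k-1}^{p/2}e_k^{p/2}\le(\lambda_k+4^{-k}\lambda)\sigma_k^p,
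\]
and $\lambda_k+4^{-k}\lambda\le\lambda_{k+1}$. This proves \eqref{induct}. By monotone convergence,
\begin{equation}\label{global}
\G(v)\le\lambda\Bigl(\sum_{k\ge1}e_k(v)\Bigr)^p.
\end{equation}

Now take $v=u$, so that $\sigma_k\nearrow1$ and $\G(u)\le\lambda$. By \eqref{induct}, \eqref{P1} and \eqref{P2},
\begin{align*}
\G(u)&=\G(u\one_{B_{R_k}})+\sum_{j>k}\Bigl(\G(u\one_{D_j})+2\B(u\one_{B_{R_{j-1}}},u\one_{D_j})\Bigr)\\
&\le\lambda_{k+1}\sigma_k+\lambda(1-\sigma_k)+2\lambda\sum_{j>k}4^{-j}\le\lambda\bigl(1-2^{-k-1}\sigma_k+4^{-k}\bigr).
\end{align*}
For large $k$ the right-hand side is less than $\lambda$, so $\G(u)<\lambda$.

Next, \eqref{global} applied to $v=u\one_{\R^N\setminus D_k}$ gives $\G(v)\le\lambda(1-e_k(u))^p$. By \eqref{P2},
\[
\B(u\one_{D_k},v)=\B(u\one_{B_{R_{k-1}}},u\one_{D_k})+\sum_{j>k}\B(u\one_{D_k},u\one_{D_j})\le\lambda\sum_{j\ge k}4^{-j}=\tfrac43\,4^{-k}\lambda.
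\]
Since $\G(u)=\G(u\one_{D_k})+\G(v)+2\B(u\one_{D_k},v)$, we obtain \eqref{split}.

In particular, Lemma~\ref{lemBL} and formula \eqref{energy} apply to $W$, and \eqref{BL} holds in $H^1_W$ with $\lambda$ in place of $S_\infty$.

\medbreak
\noindent\textbf{Step 3.} \emph{On the unit sphere of $H^1_W$, the functional $\G$ has local maximum values that tend to $\lambda$.}
\medbreak

Let
\[
\Sigma_k=\bigl\{u\in H^1_W:\|u\|_W=1,\ \G(u\one_{D_k})\ge2^{-p}\lambda\bigr\},\qquad M_k=\sup_{\Sigma_k}\G.
\]
By \eqref{P3} and Step 2, the set $\Sigma_k$ is nonempty for large $k$, and $M_k\to\lambda$. Since $p>1$, all large $k$ satisfy
\begin{equation}\label{Mk}
M_k>(2^{1-p}+3\cdot4^{-k})\lambda.
\end{equation}
Fix such a $k$, and take a maximizing sequence in $\Sigma_k$ that converges weakly to some $z$. By strong convergence in $L^q(D_k)$ and \eqref{HLS}, we have $\G(z\one_{D_k})\ge2^{-p}\lambda$. Then \eqref{P1} gives
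\[
\tfrac12\le e_k(z)\le t:=\|z\|_W^2\le1.
\]
Moreover $z/\sqrt t\in\Sigma_k$, so $\G(z)\le M_kt^p$. By \eqref{BL},
\[
M_k\le\G(z)+\lambda(1-t)^p\le M_kt+2^{1-p}\lambda(1-t).
\]
In view of \eqref{Mk}, this forces $t=1$ and $\G(z)=M_k$.

If $\G(z\one_{D_k})$ were equal to $2^{-p}\lambda$, then \eqref{split} and $e_k(z)\ge\frac12$ would contradict \eqref{Mk}. So $z$ lies in the interior of $\Sigma_k$ relative to the unit sphere, and it is a local maximum point.

\medbreak

By Step 3 and \eqref{energy}, the equation $(\mathcal C_W)$ has nonzero solutions whose energies $\frac{p-1}{2p}M_k^{-1/(p-1)}$ converge to $\frac{p-1}{2p}\lambda^{-1/(p-1)}$. By Step 2 and \eqref{energy}, the energy of every nonzero solution is strictly larger than this limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmEquiv}]
By Proposition~\ref{propTwo}, assertion (i) means that $S_\infty=0$.

If $S_\infty=0$, then $\G$ is finite by Lemma~\ref{lemBL}. If moreover $u_n\rightharpoonup u$, then \eqref{BL} applied to $u_n-u$ gives $\|u_n-u\|_Q\to0$, which proves (ii). If $S_\infty>0$, there is a bounded sequence with $u_n=0$ in $B_n$ and $\inf_n\G(u_n)>0$. It converges weakly to $0$, so (ii) fails.

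Assertion (i) implies (iii) by Lemma~\ref{lemBL} and Proposition~\ref{propPS}. If (iii) holds, then $\G$ is continuous at $0$, so $S_0<\infty$ by homogeneity, and Proposition~\ref{propPS} gives (i).

If (i) holds and $W\ge V$, then $w_V$ is also a Hardy weight for $W$. Hence $W$ satisfies \eqref{T} by Proposition~\ref{propTwo}, and (iv) follows from Theorem~\ref{thmExist}. If (i) fails, Proposition~\ref{propNon} gives the last assertion of the theorem, and so (iv) fails.
\end{proof}

\section{Explicit conditions on the potential}\label{secExplicit}

In this section we verify \eqref{T} without computing the torsion function. We use the following observation.

\begin{lemma}\label{lemLarge}
Let $\gamma>0$. Let $h\ge0$ be measurable, bounded outside some ball $B_{R_*}$, and such that $h(x)\to0$ as $|x|\to\infty$. Then $[h]_\infty=0$ if and only if
\[
\sup_{a\in\R^N}\int_{B(a,r)\setminus B_{R_*}}h^s=o(r^d)\qquad\text{as }r\to\infty.
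\]
\end{lemma}

\begin{proof}
Denote the supremum by $F(r)$. For $R\ge R_*$ and $r,r_0>0$,
\[
\frac{F(r)}{r^d}\le\frac1{r^d}\int_{B_R\setminus B_{R_*}}h^s+[h]_R^s,\qquad[h]_R^s\le Cr_0^{N-d}\sup_{|x|\ge R}h(x)^s+\sup_{r\ge r_0}\frac{F(r)}{r^d}.
\]
We let $r\to\infty$ and then $R\to\infty$ in the first inequality, and $R\to\infty$ and then $r_0\to\infty$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmExplicit}]
(a) Sufficiency is part of Theorem~\ref{thmExist}. For necessity, apply Lemma~\ref{lemTorsion}(a) to the translates of a fixed test function that is supported in $B_1$ and equals $1$ on $B_{1/2}$. For almost every $x$ outside a ball, this gives
\[
\int_{B(x,1/2)}\frac1{w_V}\le C\int_{B(x,1)}(1+V)\le CMV(x).
\]
By the Cauchy--Schwarz inequality, $1/V(x)\le CM\int_{B_{1/2}}w_V(x+y)\dif y$. Minkowski's integral inequality then yields $[1/V]_{R+1}\le C'[w_V]_R$ for large $R$, with $C'$ independent of $R$.

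(b) The potential satisfies the assumption of (a) and tends to $+\infty$ at infinity. Thus \eqref{T} is equivalent to $[h]_\infty=0$ for $h=1/(1+V)$. Since $m_j<N$, condition \eqref{aniso} can be rewritten as
\begin{equation}\label{aniso2}
p\beta_j+(2-p)m_j>p\gamma\qquad\text{for }j=1,\dots,N.
\end{equation}
This holds for $p=\frac{N+\alpha}N<2$, so \eqref{aniso} holds for all $p\ge\frac{N+\alpha}N$. For such $p$ we also have $[h]_\infty=0$. It remains to treat the case $\gamma>0$.

The function $h$ is even in each variable and nonincreasing in each $|x_i|$. Consequently $\sup_a\int_{B(a,r)}h^s$ lies between $H(r/\sqrt N)$ and $H(r)$, where
\[
H(r):=\int_{[-r,r]^N}h^s=s\int_0^\infty\frac{\bigl|\{V<t\}\cap[-r,r]^N\bigr|}{(1+t)^{s+1}}\dif t.
\]
By Lemma~\ref{lemLarge} with $R_*=0$, condition \eqref{T} is equivalent to $H(r)=o(r^d)$. The set $\{V<t\}$ lies between the centered open boxes with half-sides $(t/N)^{1/\beta_i}$ and $t^{1/\beta_i}$. Hence, up to factors bounded above and below independently of $r\ge2$, the quantity $H(r)$ equals
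\[
\int_1^\infty t^{-s}\prod_{i=1}^N\min\{r,t^{1/\beta_i}\}\frac{\dif t}t=\log r\int_0^\infty r^{\phi(\tau)}\dif\tau,\qquad\phi(\tau):=-s\tau+\sum_{i=1}^N\min\Bigl\{1,\frac\tau{\beta_i}\Bigr\}.
\]
The function $\phi$ is Lipschitz and equals $N-s\tau$ for large $\tau$. So the last integral expression lies between constant multiples of $r^{\max\phi}$ and $r^{\max\phi}\log r$. It follows that \eqref{T} holds if and only if $\max\phi<d$.

Being piecewise affine, $\phi$ attains its maximum at $0$ or at one of the $\beta_j$. We have $\phi(0)=0<d$ and $\phi(\beta_j)=N-m_j-s\beta_j$. Since $d=N-\gamma s$ and $s=\frac p{2-p}$, the inequalities $\phi(\beta_j)<d$ are exactly \eqref{aniso2}.
\end{proof}

For the next potential, $V^{-s}$ is not integrable near any point of the axes, and the confinement depends on the gradient term. The harmonic oscillator bound in the proof is the one used by Simon \cite{Simon} to show that the spectrum is discrete.

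\begin{proposition}\label{propSimon}
Let $N=2$ and $V(x)=x_1^2x_2^2$. Then \eqref{T} holds for all $\alpha\in(0,2)$ and $p>1$.
\end{proposition}

\begin{proof}
We apply the inequality $\int_\R|f'|^2+\omega^2t^2f^2\dif t\ge|\omega|\int_\R f^2$ in each variable. It gives $\int|x_i|u^2\le\|u\|_V^2$ for $i=1,2$. Hence
\[
h(x)=\frac3{|x_1|+|x_2|+x_1^2x_2^2}
\]
is a Hardy weight, and by Proposition~\ref{propTwo} it suffices to show that $[h]_\infty=0$. Since $h$ tends to $0$ at infinity, this is clear if $\gamma\le0$. If $\gamma>0$, then $s>1$ and
\[
\int_{\{|x_1|\ge1\}}h^s\le3^s\int_{\{|x_1|\ge1\}}\frac{\dif x}{|x_1|^s(1+|x_1|x_2^2)^s}=C\int_1^\infty t^{-s-\frac12}\dif t<\infty.
\]
By symmetry, $h^s$ is integrable outside $B_2$, and Lemma~\ref{lemLarge} applies.
\end{proof}

\begin{remark}\label{remCritical}
Let $\gamma>0$. There is $K'=K'(N,\alpha,p)$ such that \eqref{C} has a groundstate whenever
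\[
\ell:=\liminf_{|x|\to\infty}\frac{V(x)}{|x|^\gamma}>K'\Bigl(1+\int_{B_1}V\Bigr).
\]
Indeed, Proposition~\ref{propTwo} gives $[w_V]_\infty\le C[1/V]_\infty\le C/\ell$. A fixed test function supported in $B_1$ gives $[w_V]_0\ge cS_0^{1/p}\ge c(1+\int_{B_1}V)^{-1}$. Thus Theorem~\ref{thmQuant} applies. An example is $V(x)=\ell(|x|^\gamma-1)_+$ with $\ell>K'$. This potential has exactly the critical growth, and it violates \eqref{T} by Theorem~\ref{thmExplicit}(a). It therefore has a groundstate, while by Theorem~\ref{thmEquiv} some larger continuous potential has none.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Adams} D. R. Adams, \emph{Traces of potentials arising from translation invariant operators}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{25} (1971), 203--217.

\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function spaces and potential theory}, Grundlehren Math. Wiss. 314, Springer, 1996.

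\bibitem{BR} L. Brasco and B. Ruffini, \emph{Compact Sobolev embeddings and torsion functions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 817--843; arXiv:1506.04371.

\bibitem{BB} D. Bucur and G. Buttazzo, \emph{On the characterization of the compact embedding of Sobolev spaces}, Calc. Var. Partial Differential Equations \textbf{44} (2012), 455--475; arXiv:0912.0357.

\bibitem{CVZ} D. Cassani, J. Van Schaftingen and J. Zhang, \emph{Groundstates for Choquard type equations with Hardy--Littlewood--Sobolev lower critical exponent}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 1377--1400; arXiv:1709.09448.

\bibitem{Lieb} E. H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. \textbf{57} (1977), 93--105.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Grad. Stud. Math. 14, Amer. Math. Soc., 2001.

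\bibitem{Lions} P.-L. Lions, \emph{The Choquard equation and related questions}, Nonlinear Anal. \textbf{4} (1980), 1063--1072.

\bibitem{LionsCC} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{MS} V. Maz'ya and M. Shubin, \emph{Discreteness of spectrum and positivity criteria for Schr\"odinger operators}, Ann. of Math. (2) \textbf{162} (2005), 919--942.

\bibitem{MMV} C. Mercuri, V. Moroz and J. Van Schaftingen, \emph{Groundstates and radial solutions to nonlinear Schr\"odinger--Poisson--Slater equations at the critical frequency}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Art. 146; arXiv:1507.02837.

\bibitem{MVS13} V. Moroz and J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. \textbf{265} (2013), 153--184.

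\bibitem{MVS15} V. Moroz and J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: Hardy--Littlewood--Sobolev critical exponent}, Commun. Contemp. Math. \textbf{17} (2015), 1550005; arXiv:1403.7414.

\bibitem{MVSguide} V. Moroz and J. Van Schaftingen, \emph{A guide to the Choquard equation}, J. Fixed Point Theory Appl. \textbf{19} (2017), 773--813.

\bibitem{MP} D. Mugnai and E. Proietti Lippi, \emph{Fractional Choquard equations with confining potential with or without subcritical perturbations}, Adv. Nonlinear Stud. \textbf{20} (2020), doi:10.1515/ans-2019-2062.

\bibitem{Rab} P. H. Rabinowitz, \emph{Minimax methods in critical point theory with applications to differential equations}, CBMS Regional Conf. Ser. in Math. 65, Amer. Math. Soc., 1986.

\bibitem{Simon} B. Simon, \emph{Some quantum operators with discrete spectrum but classically continuous spectrum}, Ann. Physics \textbf{146} (1983), 209--220.

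\bibitem{SW} E. M. Stein and G. Weiss, \emph{Fractional integrals on $n$-dimensional Euclidean space}, J. Math. Mech. \textbf{7} (1958), 503--514.

\bibitem{VX} J. Van Schaftingen and J. Xia, \emph{Choquard equations under confining external potentials}, NoDEA Nonlinear Differential Equations Appl. \textbf{24} (2017), Art. 1; arXiv:1607.00151.

\end{thebibliography}

\end{document}
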